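\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\wS}{\widetilde{\Sigma}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Index one minimal surfaces in lens spaces]{The classification of index one minimal surfaces in large lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in all but finitely many lens spaces the Clifford torus is the only orientable embedded minimal surface of index one. It follows that in all but finitely many spherical space forms every such surface realizes the Heegaard genus.
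\end{abstract}
\maketitle

\section{Introduction}

In a closed $3$-manifold with positive Ricci curvature, a closed two-sided minimal surface always admits a deformation that decreases its area. The least possible Morse index is therefore one. Surfaces of index one are the mountain passes of the area functional. They are found by one parameter min-max methods, and one of them realizes the Heegaard genus of the manifold \cite{KMN}.

It is a basic problem to find all the index one minimal surfaces of a given space, and the answer is known in few cases. They are the equators in $\Sph^n$ \cite{Si} and the catenoids in $\mathbb{R}^3$ \cite{LR}; see \cite{CG} for recent work in $\mathbb{R}^n$. In real projective spaces the embedded two-sided examples are the Clifford hypersurfaces \cite{RR1,dCRR}. See also \cite{V1} for the lens spaces of order three and \cite{Ri,RR2} for flat manifolds.

Elsewhere one has only bounds on the topology. When the Ricci curvature is non-negative, Ros \cite{R1} proved that index one forces genus at most three. A linear bound for every index in positive Ricci curvature was recently found by Caniato \cite{Ca}. Schoen conjectured that index one and positive Ricci curvature force genus at most two \cite{N}. This fails for a non-round metric on $\mathbb{RP}^3$ \cite{R2}. For round metrics, Viana obtained the following.

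\begin{theorem}[Viana \cite{V2}]\label{viana}
If the fundamental group of a spherical space form $M^3$ is large enough, then every orientable embedded index one minimal surface in $M$ has genus at most two.
\end{theorem}

This is optimal when $\pi_1(M)$ is not cyclic, because the Heegaard genus is then two. Lens spaces have Heegaard genus one, and Theorem \ref{viana} does not decide whether they carry index one surfaces of genus two. Our main result settles this and gives a complete classification.

\begin{theorem}\label{main}
There is an integer $p_0$ with the following property. If $p\geq p_0$ and $q$ is prime to $p$, then a closed orientable minimal surface embedded in the lens space $L(p,q)$ has index one if and only if it is congruent to the Clifford torus.
\end{theorem}

An orientable embedded minimal surface in a spherical space form is a Heegaard surface \cite{L2}. Theorems \ref{viana} and \ref{main} therefore give the sharp form of the genus bound.

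\begin{corollary}
With finitely many exceptions, every spherical space form $M^3$ has the following property: the genus of each orientable embedded index one minimal surface in $M$ equals the Heegaard genus of $M$.
\end{corollary}

\begin{remark}
Some hypothesis on the index is needed. Ketover \cite{K} used two parameter min-max to construct minimal surfaces of genus two in infinitely many lens spaces. Theorem \ref{main} shows that for large $p$ their index is at least two.
\end{remark}

\begin{remark}
Our argument is by contradiction and gives no value for $p_0$. We do not know whether the classification holds in the finitely many remaining lens spaces.
\end{remark}

Like \cite{RR2,V1,V2}, we study a sequence of surfaces in manifolds that collapse. In \cite{RR2,V2} the contradiction comes from the flat limit at a point where the curvature concentrates. That cannot work for genus two, since the catenoid and the quotients of Scherk's surfaces are legitimate limits of index one. We use the concentration point only to produce one negative direction, and we find a second one at the scale of the ambient space.

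The second direction is the normal part of a vector field orthogonal to the Clifford tori. As in the work of Lawson and Simons \cite{LS}, its second variation makes sense on a limit varifold. The field is conformal for the Hsiang--Lawson metric \cite{HL} on the orbit space of a circle action. Its second variation turns out to be negative unless the limit is made of Lawson's helicoids. Stability then eliminates every helicoid but one, which covers a Klein bottle in $L(4k,2k+1)$. In this borderline case we build the second direction from a Killing field that exists only on a double cover, with the help of a flux identity as in \cite{KKS}. The proof does not use Theorem \ref{viana}.

\section{Preliminaries}

\subsection{Morse index}
Let $\Sigma$ be a closed minimal surface with unit normal $N$ in a $3$-manifold of constant curvature one. Its Jacobi operator and index form are
\[
L=\Delta+2+|A|^2,\qquad Q(u,v)=\int_\Sigma\langle\nabla u,\nabla v\rangle-(2+|A|^2)uv .
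\]
We write $Q(u)=Q(u,u)$. The index of $\Sigma$ is the number of negative eigenvalues of $-L$. If the index is one and $Q(\varphi)<0$, then $Q\geq0$ on the $Q$-orthogonal complement of $\varphi$. Hence
\begin{equation}\label{lorentz}
Q(u)\geq-\frac{Q(u,\varphi)^2}{|Q(\varphi)|}\qquad\text{for every }u.
\end{equation}
A domain is stable if $Q\geq 0$ on functions with compact support in it. Stability is equivalent to the existence of a positive Jacobi field \cite{FCS}, so it is preserved under pull-back by local isometries.

Let $V$ be a smooth ambient vector field with flow $\Phi_t$, and let $u=\langle V,N\rangle$. Then $Q(u)$ is the second derivative of the area of $\Phi_t(\Sigma)$ at $t=0$, and $Lu$ is the first derivative of its mean curvature. In particular
\begin{equation}\label{Lu}
|Lu|\leq C\,(1+|A|),
\end{equation}
where $C$ depends only on the $C^2$ norm of $V$. If $V$ is a Killing field, then $Lu=0$ and the tangential part of $V$ is divergence free on $\Sigma$.

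\subsection{Lens spaces}
Let $\Sph^3=\{(z,w)\in\mathbb{C}^2:|z|^2+|w|^2=1\}$, and let $\T^2=\{(\xi,\zeta):|\xi|=|\zeta|=1\}$ act by $(z,w)\mapsto(\xi z,\zeta w)$. Define $r\in[0,\frac\pi2]$ by $|z|=\cos r$. The level sets $T_r$ of $r$ are the orbits of $\T^2$. We call the circles $T_0$ and $T_{\pi/2}$ the \emph{cores}. The other orbits are flat tori, and only $T_{\pi/4}$ is minimal. A \emph{Clifford torus} in $\Sph^3$ is a surface congruent to $T_{\pi/4}$.

The lens space $L(p,q)$ is $\Sph^3/G$, where $G\subset\T^2$ is generated by $(e^{2\pi iq/p},e^{2\pi i/p})$. Its Clifford torus is $T_{\pi/4}/G$. If $\Sigma\subset L(p,q)$ is a closed embedded minimal surface, we write $\wS$ for its preimage in $\Sph^3$. By Frankel's theorem \cite{F}, both $\Sigma$ and $\wS$ are connected.

\begin{proposition}\label{lowgenus}
Let $p\geq3$. The Clifford torus of $L(p,q)$ has index one. Every closed orientable embedded minimal surface of genus at most one in $L(p,q)$ is congruent to it.
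\end{proposition}
\begin{proof}
On $T_{\pi/4}$ we have $L=\Delta+4$. The eigenfunctions of $-\Delta$ with eigenvalue below $4$ are the constants and the linear functions. No non-zero linear function is $G$-invariant, so the quotient has index one.

Let $\Sigma$ have genus at most one. It is not a sphere, because $\wS$ is connected. So $\wS$ is an embedded minimal torus, hence a Clifford torus by Brendle's theorem \cite{B}. It corresponds to an orthogonal splitting of $\mathbb{R}^4$ into two planes. Since $\Sigma$ is two-sided, $G$ preserves both planes.

If $q\not\equiv\pm1$ mod $p$, the only invariant planes are the coordinate lines of $\mathbb{C}^2$. Otherwise, after conjugating $w$ if necessary, $G$ acts by complex scalars. The invariant planes are then the complex lines, and $U(2)$ commutes with $G$ and acts transitively on them.
\end{proof}

\subsection{Standard estimates}
We write $|\cdot|$ for area and $\B_t(x)$ for intrinsic balls. By the Gauss equation and the Gauss--Bonnet Theorem, a closed orientable minimal surface of genus $g$ in a spherical space form satisfies
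\begin{equation}\label{GB}
\int_\Sigma|A|^2=2|\Sigma|+8\pi(g-1).
\end{equation}
We shall use the following known facts about such surfaces.
\begin{enumerate}
\item[(a)] If $\Sigma$ has index one, then $g\leq3$ and $\int_\Sigma(2+|A|^2)\leq24\pi$ \cite{RR1,R1}.
\item[(b)] If $\B_t(x)$ is stable and $t\leq 1$, then $|A|(x)\leq C/t$ \cite{Sc}.
\item[(c)] $|\B_t(x)|\leq\big(\pi+\frac12\int_\Sigma K_\Sigma^-\big)t^2$, where $K_\Sigma^-\leq\frac12|A|^2$ is the negative part of the Gauss curvature. This is the Fiala--Hartman inequality \cite{H}.
\item[(d)] A closed minimal surface embedded in $\Sph^3$ with $|A|\leq\Lambda$ has area at most $C(\Lambda)$. This follows from the rolling theorem \cite[Proposition 3.1]{V2}.
\item[(e)] A closed minimal surface in $\Sph^3$ has at most a fraction $Ct^2$ of its area in any ambient ball of radius $t$, by the monotonicity formula. So it has at most a fraction $Ct$ of its area within distance $t$ of a fixed finite union of closed curves.
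\end{enumerate}

\section{Proof of Theorem \ref{main}}

We start with the second variation on the limit objects. A probability measure $\mu$ on the unit tangent bundle $\{(x,N)\}$ of $\Sph^3$ is \emph{stationary} if $\int\dv_{N^\perp}W\,d\mu=0$ for every smooth vector field $W$. Given $k,l>0$, set
\begin{equation}\label{KV}
K=(ikz,ilw),\qquad V=\psi(r)\,\partial_r,\qquad\psi=\frac{\sin r\cos r}{|K|}.
\end{equation}
Here $|K|^2=a+b\cos2r$ with $a>|b|$. The field $V$ is a smooth multiple of $\nabla\cos 2r$, and it is $\T^2$-invariant. Let $J_t(x,N)$ be the Jacobian of its flow on the plane $N^\perp$, and let $\ddot J$ be the second derivative of $J_t$ at $t=0$.

\begin{proposition}\label{variation}
Let $\mu$ be stationary and give no mass to the cores. Assume that $\langle K,N\rangle=0$ holds $\mu$-almost everywhere. Then $\int\ddot J\,d\mu\leq0$. If equality holds, then $\langle\partial_r,N\rangle=0$ almost everywhere, and $r$ takes every value of $(0,\frac\pi2)$ on the support of $\mu$.
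\end{proposition}
\begin{proof}
Let $h=\sin r\cos r$. In the coordinates $(r,\arg z,\arg w)$ the flow changes only the first variable, say $r\mapsto r_t$, and $\partial r_t/\partial r=\psi(r_t)/\psi(r)$. Since $\psi|K|=h$, the flow multiplies the norm of $\partial_r\wedge K$ by $h(r_t)/h(r)$. It multiplies the area element of $T_r$ by the same factor, and these two bivectors stay orthogonal. Therefore $J_t=h(r_t)/h(r)$ on every plane containing $K$.

Put $\kappa=\psi h'/h=\cos(2r)/|K|$, which is a smooth function on $\Sph^3$. On planes containing $K$ we get
\[
\dv_{N^\perp}V=\kappa,\qquad\ddot J=\kappa^2+\psi\kappa',\qquad
\dv_{N^\perp}(\kappa V)=\kappa^2+\psi\kappa'\big(1-\langle\partial_r,N\rangle^2\big).
\]
The last expression integrates to zero, so
\[
\int\ddot J\,d\mu=\int\psi\kappa'\,\langle\partial_r,N\rangle^2\,d\mu .
\]
On $(0,\frac\pi2)$ we have $\psi>0$ and $\kappa'=-(2a+b\cos2r)\sin(2r)/|K|^3<0$. This proves the inequality and the first assertion about equality.

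If equality holds, almost every plane is spanned by $K$ and $\partial_r$. For $\chi\in C_c^\infty(0,\frac\pi2)$, the divergence of $\chi(r)|K|^{-1}\partial_r$ on such a plane is $\chi'(r)/|K|$. Hence the push-forward of $|K|^{-1}\mu$ by $r$ is a constant multiple of Lebesgue measure. The constant is positive because the cores have no mass.
\end{proof}

By Proposition \ref{lowgenus}, it remains to exclude surfaces of genus at least two. Suppose that there are lens spaces $M_j=\Sph^3/G_j$, with $p_j=|G_j|\to\infty$, containing orientable embedded index one minimal surfaces $\Sigma_j$ of genus at least two. We pass to subsequences freely. The letters $c$ and $C$ denote positive constants independent of $j$.

The groups $G_j$ converge in the Hausdorff sense to a closed subgroup $\Gamma\subset\T^2$. The Lie group $\T^2/\Gamma$ has no small subgroups, so $G_j\subset\Gamma$ for large $j$. In particular $\dim\Gamma\geq1$.

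If $\dim\Gamma=1$, then $\Gamma=\{\xi^{d_1}=\zeta^{d_0}\}$ for some integers $d_0,d_1$. Neither of them is zero. Otherwise a subgroup of bounded index in $G_j$ would fix a core pointwise, whereas $G_j$ acts freely. After conjugating $w$ if necessary, $d_0,d_1>0$. The identity component $\Gamma^0$ is then generated by the field $K$ in \eqref{KV}, with $(k,l)=(d_0,d_1)$. If $\Gamma=\T^2$, we take $k=l=1$.

Let $x_j\in\Sigma_j$ be a maximum point of $|A|$, and put $\rho_j=1/|A|(x_j)$. Choose lifts $\tilde x_j\to x_\infty$. We write $O=\Gamma x_\infty$ and $r_0=r(x_\infty)$.

\begin{lemma}\label{concentration}
We have $\rho_j\to0$. Moreover, there is $R>0$ such that the balls $D_j=\B_{R\rho_j}(x_j)\subset\Sigma_j$ have the following properties.
\begin{enumerate}
\item There is a Lipschitz function $\varphi_j$ supported in $D_j$ with $\int\varphi_j^2=1$ and $Q(\varphi_j)\leq-c\rho_j^{-2}$. In particular $\Sigma_j\setminus\overline{D}_j$ is stable.
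\item $|D_j|\leq C\int_{\Sigma_j}\langle K,N\rangle^2$.
\item $|\Sigma_j|\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|A|$ stayed bounded, then (d) would give $\int_{\Sigma_j}|A|^2\leq C/p_j$, which contradicts \eqref{GB}. So $\rho_j\to0$. Rescaled by $1/\rho_j$, the pointed immersions $(\wS_j,\tilde x_j)$ converge smoothly to a complete, connected, two-sided minimal surface $S_\infty$ immersed in $\mathbb{R}^3$. It is not flat, so some ball $\B_R\subset S_\infty$ is unstable \cite{FCS}.

(1) There are functions $\tilde\varphi_j$ supported in $\B_{R\rho_j}(\tilde x_j)\subset\wS_j$ with $\int\tilde\varphi_j^2=1$ and $Q(\tilde\varphi_j)\leq-c\rho_j^{-2}$. The function $\varphi_j=\big(\sum_{g\in G_j}(\tilde\varphi_j\circ g)^2\big)^{1/2}$ descends to $\Sigma_j$. There $\int\varphi_j^2=1$, and $Q(\varphi_j)\leq Q(\tilde\varphi_j)$ by the Cauchy--Schwarz inequality. The stability of the complement follows from \eqref{lorentz}.

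(2) After rescaling, $K$ converges to a non-zero constant vector. The normal part of this vector is analytic on $S_\infty$. It is not identically zero, since otherwise $S_\infty$ would be ruled by parallel lines and hence flat. Let $\widetilde D_j\subset\wS_j$ be the preimage of $D_j$. By compactness and smooth convergence,
\[
\int_{\B_{\rho_j}(y)}\langle K,N\rangle^2\geq c\rho_j^2\qquad\text{for every }y\in\widetilde D_j .
\]
Since $|A|\leq1/\rho_j$ everywhere, all intrinsic balls of radius $\rho_j$ in $\wS_j$ have area at most $C\rho_j^2$. Integrating in $y$ and using Fubini's theorem gives $|\widetilde D_j|\leq C\int_{\wS_j}\langle K,N\rangle^2$. Now divide by $p_j$.

(3) By (a) and (c), $|\B_t(x_j)|\leq Ct^2$ in $\Sigma_j$ for all $t$. Fix $t$ by $t^2=2R\rho_j$. Let $u$ be the logarithmic cut-off function that vanishes on $\B_{t^2}(x_j)$ and equals one outside $\B_t(x_j)$. By (1), $2\int u^2\leq\int|\nabla u|^2\leq C/|\log t|$. Hence $|\Sigma_j|\leq Ct^2+C/|\log t|\to0$.
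\end{proof}

By Lemma \ref{concentration} and (b), the curvature of $\wS_j$ is uniformly bounded on compact subsets of $\Sph^3\setminus O$. So if $y_j\in\wS_j$ converge to $y\notin O$, then intrinsic discs of uniform radius about $y_j$ subconverge smoothly to a minimal disc through $y$. We call the discs obtained in this way \emph{limit discs}.

\begin{lemma}\label{discs}
Let $S\subset\Sph^3\setminus O$ be a limit disc.
\begin{enumerate}
\item If $\gamma\in\Gamma$, then $S$ and $\gamma S$ coincide near each common interior point.
\item $S$ is not transverse to any one dimensional orbit of $\Gamma$.
\item Let $F:P\to\Sph^3\setminus O$ be a minimal immersion of a compact rectangle that parametrizes a piece of $S$ near some point. Then $F$ is stable, and all its small pieces are limit discs.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $g_j\in G_j$ with $g_j\to\gamma$. If $S_j\to S$, then $g_jS_j\to\gamma S$, and both $S_j$ and $g_jS_j$ lie in $\wS_j$. Two minimal discs that meet at a point without coinciding near it have transverse intersections nearby. These would persist for large $j$, contradicting embeddedness.

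(2) Suppose that $S$ is transverse at $y$ to the one dimensional orbit $\Gamma y$. Then there are $\tau>0$ and $y_j\in\wS_j\cap\Gamma y$ such that $\B_{3\tau}(y_j)$ meets $\Gamma y$ only at $y_j$. The group $G_j$ acts freely and preserves $\Gamma y$. So the $p_j$ balls $\B_\tau(gy_j)$, $g\in G_j$, are disjoint. This gives $|\Sigma_j|\geq c$, contradicting Lemma \ref{concentration}.

(3) The curvature bound holds uniformly near $F(P)$. By unique continuation, the convergence therefore propagates along every path in $P$. As $P$ is simply connected, we obtain immersions $F_j:P\to\wS_j\setminus\widetilde D_j$ converging smoothly to $F$. They are stable, and so is their limit.
\end{proof}

Let $\mu_j$ be the push-forward of the area measure of $\wS_j$, normalized to have mass one, by the map $x\mapsto(x,N(x))$. These measures converge to a stationary probability measure $\mu$. By (e), $\mu$ gives no mass to any finite union of closed curves, and in particular to the cores. Over $\Sph^3\setminus O$, each point of its support represents a tangent plane of a limit disc.

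The next lemma says that the negative direction $\varphi_j$ is too concentrated to interact with $V$.

\begin{lemma}\label{stablelimit}
If $\langle K,N\rangle=0$ holds $\mu$-almost everywhere, then $\mu$ satisfies equality in Proposition \ref{variation}.
\end{lemma}
\begin{proof}
The hypothesis and Lemma \ref{concentration}(2) give $|D_j|=o(|\Sigma_j|)$. The function $u=\langle V,N\rangle$ descends to $\Sigma_j$. By \eqref{Lu} and the Cauchy--Schwarz inequality,
\[
Q(u,\varphi_j)^2=\Big(\int_{D_j}\varphi_jLu\Big)^2\leq C\rho_j^{-2}|D_j|.
\]
Now \eqref{lorentz} and Lemma \ref{concentration}(1) yield $Q(u)\geq-C|D_j|$. On the other hand, $Q(u)=|\Sigma_j|\int\ddot J\,d\mu_j$. Dividing by $|\Sigma_j|$ and passing to the limit gives $\int\ddot J\,d\mu\geq0$.
\end{proof}

We now reach a contradiction in each of three cases.

\begin{flushleft}
Case I: $\Gamma=\T^2$.
\end{flushleft}

Here $O=T_{r_0}$. Let $X$ be the Hausdorff limit of the surfaces $\wS_j$. We claim that $X\subset O$. If not, then $r$ attains its maximum or its minimum over $X$ at a point $y$ with $r(y)\neq r_0$. Let $S\subset X$ be a limit disc through $y$.

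Suppose first that $y$ lies on a core. The rotations about that core belong to $\Gamma$ and fix $y$. By Lemma \ref{discs}(1) they preserve $T_yS$. So $S$ is orthogonal to the core, which contradicts Lemma \ref{discs}(2).

Otherwise $S$ is tangent at $y$ to the torus $T_{r(y)}$. Let $K'$ be any Killing field generated by $\T^2$. The Jacobi field $\langle K',N\rangle$ on $S$ vanishes at $y$. If it is not identically zero, it changes sign near $y$. Then the image of $S$ under the flow of $K'$ for a short time crosses $S$, contradicting Lemma \ref{discs}(1). Thus all these Jacobi fields vanish and $S\subset T_{r(y)}$. It follows that $r(y)=\frac\pi4$ and that $T_{\pi/4}$ is disjoint from $O$. By Lemma \ref{discs}(3), every rectangle in the universal cover of $T_{\pi/4}$ is stable. This is false for the operator $\Delta+4$ on the plane, and the claim follows.

So $\mu$ is supported over $T_{r_0}$, which therefore is not a core. Near $T_{r_0}$ consider the field $(r-r_0)\partial_r$. Its divergence on a plane $N^\perp$ based on $T_{r_0}$ is $1-\langle\partial_r,N\rangle^2$. Stationarity gives $N=\pm\partial_r$ almost everywhere. In particular $\langle K,N\rangle=0$ almost everywhere. But then Lemma \ref{stablelimit} and Proposition \ref{variation} give $\langle\partial_r,N\rangle=0$ almost everywhere, a contradiction.

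\begin{flushleft}
Case II: $\dim\Gamma=1$ and $(d_0,d_1,r_0)\neq(2,2,\frac\pi4)$.
\end{flushleft}

Whenever $\dim\Gamma=1$, the field $K$ is tangent to all limit discs by Lemma \ref{discs}(2), and $O$ has no mass. So Lemma \ref{stablelimit} applies, and we obtain:
\begin{equation}\label{meridian}
\begin{gathered}
\langle K,N\rangle=\langle\partial_r,N\rangle=0\ \text{ on }\operatorname{supp}\mu\text{ away from the cores},\\
r\text{ takes every value of }(0,\tfrac\pi2)\text{ on }\operatorname{supp}\mu.
\end{gathered}
\end{equation}

Take a point of the support over $y=(z_0\cos r,w_0\sin r)$, where $|z_0|=|w_0|=1$ and $r\notin\{0,r_0,\frac\pi2\}$. Let $S$ be the corresponding limit disc. Consider Lawson's helicoid \cite{L1}, the minimal immersion
\[
F(\tau,t)=\big(e^{ikt}z_0\cos\tau,\ e^{ilt}w_0\sin\tau\big),\qquad(\tau,t)\in\mathbb{R}^2.
\]
The field $K$ is tangent to both $S$ and $F$, and the two surfaces have the same tangent plane at $y$. They are therefore tangent along a curve, so $S$ is a piece of the helicoid.

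Let $I$ be the largest open interval containing $r(y)$ such that $F(I\times\mathbb{R})$ misses $O$. By Lemma \ref{discs}(3), all compact rectangles in $I\times\mathbb{R}$ are stable.

The Killing field $(0,iw)$ induces on $F$ the Jacobi field $\pm k\sin\tau\cos\tau/|K|$. This depends only on $\tau$ and vanishes exactly for $\tau\in\frac\pi2\mathbb{Z}$. Suppose that $\overline I$ strictly contained one of its closed nodal intervals. Then $Q$ would be negative, per unit length in $t$, on some function of $\tau$ with compact support in $I$. Cutting off slowly in $t$ would produce an unstable rectangle. Hence
\begin{equation}\label{nodal}
\overline I\text{ does not strictly contain any interval }\big[\tfrac{n\pi}2,\tfrac{(n+1)\pi}2\big],\quad n\in\mathbb{Z}.
\end{equation}

A point $F(\tau,t)$ can lie in $O$ only if $\tau\equiv\pm r_0$ mod $\pi$. If $r_0=0$ then $I\supset(0,\pi)$, and if $r_0=\frac\pi2$ then $I\supset(-\frac\pi2,\frac\pi2)$. Both contradict \eqref{nodal}, so $0<r_0<\frac\pi2$.

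By \eqref{meridian} we may choose $y$ with $r(y)<r_0$. Then $I\supset(-r_0,r_0)$. If $r_0\in I$, then $I\supset(-r_0,\pi-r_0)$, which contradicts \eqref{nodal}. In the same way $-r_0\notin I$. Thus $F(r_0,0)$ and $F(-r_0,0)$ both belong to the orbit $O$. They differ by the element $(1,-1)$ of $\T^2$, which acts freely on $T_{r_0}$. Hence $(1,-1)\in\Gamma$.

Conversely, any $(1,\zeta)\in\Gamma$ fixes $F(0,0)$. By parts (3) and (1) of Lemma \ref{discs}, it preserves the tangent plane of $F$ at that point. This plane is spanned by $(iz_0,0)$ and $(0,w_0)$, so $\zeta=\pm1$. We conclude that $d_0=2$.

Choosing instead $r(y)>r_0$, the same argument gives $I=(r_0,\pi-r_0)$ and $d_1=2$. Now $k=l$, so the helicoids are Clifford tori, and $L=\partial_\tau^2+4$ on functions of $\tau$. A stable strip then has width at most $\frac\pi2$. Applied to $(-r_0,r_0)$ and to $(r_0,\pi-r_0)$, this gives $r_0=\frac\pi4$. This contradicts the assumption of Case II.

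\begin{flushleft}
Case III: $\Gamma=\{\xi^2=\zeta^2\}$ and $r_0=\frac\pi4$.
\end{flushleft}

This case arises for the spaces $L(4k,2k+1)$. The conclusions \eqref{meridian} still hold. Now $\Gamma^0$ is the Hopf action, with quotient map
\[
P=(P_1,P_2,P_3)=\big(2\operatorname{Re}z\bar w,\ 2\operatorname{Im}z\bar w,\ |z|^2-|w|^2\big):\Sph^3\to\Sph^2.
\]
This map doubles the length of horizontal vectors, and preimages of great circles are Clifford tori. The group $\T^2$ acts on $\Sph^2$ by rotations about $e_3$, so we may assume that $O=P^{-1}(\pm e_2)$. We use the coordinates
\[
P=(\cos s\sin\theta,\ \sin s,\ \cos s\cos\theta),
\]
in which $O=\{|s|=\frac\pi2\}$. For $e\in\mathbb{R}^3$, let $K_e$ be the Killing field generated by $SU(2)$ that projects to $2e\times P$.

For large $j$, the group $G_j'=G_j\cap\Gamma^0$ has index two in $G_j$. Let $\Sigma_j'=\wS_j/G_j'$. The Hopf fibers in $\Sph^3/G_j'$ have length $\varepsilon_j=2\pi/|G_j'|$. The fields $K_e$ descend to this quotient. The deck involution of $\Sigma'_j\to\Sigma_j$ acts by $(s,\theta)\mapsto(-s,-\theta)$ and sends $K_{e_1}$ to $-K_{e_1}$.

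\begin{lemma}\label{annuli}
Fix $s_1\in[\frac\pi3,\frac\pi2)$. For large $j$, the set $\Sigma_j'\cap\{|s|\leq s_1\}$ consists of $2n\leq6$ annuli, which double cover $n$ annuli of $\Sigma_j$. The preimage in $\Sph^3$ of each annulus is a graph converging smoothly to $\{|s|\leq s_1,\ \theta=0\}$ or to $\{|s|\leq s_1,\ \theta=\pi\}$. Both limits occur.
\end{lemma}
\begin{proof}
A limit disc is tangent to the Hopf fibers, so it lies in the preimage of a great circle. This circle passes through $\pm e_2$. Otherwise Lemma \ref{discs}(3) would make every rectangle in a Clifford torus stable. So $\theta$ is constant on limit discs. Hence, on $\wS_j\cap\{|s|\leq s_1\}$, the intrinsic gradients satisfy $|\nabla\theta|\to0$ and $|\nabla s|\to2$ uniformly.

It follows that each component of $\Sigma_j'\cap\{|s|\leq s_1\}$ is an annulus foliated by level curves of $s$. Since $|\Sigma_j'|\to0$, the co-area formula shows that one of these curves is short. So the annulus has bounded intrinsic diameter, and the oscillation of $\theta$ on it tends to zero. The annulus is thus a multigraph over some flat annulus $\{\theta=\theta_0\}$. Being compact and embedded, it is a single graph. By the curvature bound, these graphs are uniformly close in every $C^m$ norm to the corresponding flat annuli.

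The deck involution preserves the orientation of $\Sigma_j'$ and of the Hopf fibers, and it reverses $s$. So it cannot map an annulus to itself. Consequently $\Sigma_j\cap\{|s|\leq s_1\}$ is a union of annuli, each having two lifts to $\Sigma'_j$.

For a function $u=u(s)$, each annulus contributes
\begin{equation}\label{1D}
2\varepsilon_j\Big(\int(u'^2-u^2)\,ds+o(1)\Big)
\end{equation}
to $Q(u)$, with a uniform error.

We claim that $\Sigma_j\cap\{|s|\geq\frac\pi3\}$ is connected. The ball $D_j$ lies in one of its components. Suppose that $Z$ is another one. Define $u=1$ on $Z$ and $u=0$ on the other components. Extend $u$ to each annulus of $\{|s|\leq\frac\pi3\}$ as an affine function of $s$. The set $Z$ contributes negatively to $Q(u)$, and so does each annulus with both ends on $Z$. For an annulus with exactly one end on $Z$, the integral in \eqref{1D} is $\frac1\ell-\frac\ell3$ with $\ell=\frac{2\pi}3$, which is also negative. Hence $Q(u)<0$. Since $u$ vanishes on $D_j$, this contradicts Lemma \ref{concentration}(1).

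The $n$ disjoint annuli of $\Sigma_j$ therefore have connected complement. So $n$ is at most the genus, which is at most three by (a). The number $n$ does not depend on $s_1$. By (e), the annuli carry at least half of the area when $s_1$ is close to $\frac\pi2$. Thus $|\wS_j|\leq C$, and each limit annulus $\{\theta=\theta_0\}$ lies under the support of $\mu$. By \eqref{meridian}, $\partial_r$ is tangent to it, which means that $\theta_0\in\{0,\pi\}$. Finally, the support of $\mu$ meets both $\{r<\frac\pi4\}$ and $\{r>\frac\pi4\}$, so both values occur.
\end{proof}

We call an annulus of $\Sigma_j'$ \emph{northern} or \emph{southern} according as $\theta\to0$ or $\theta\to\pi$ on it. All of them converge to pieces of the Clifford torus $T=\{P_1=0\}$. We next normalize the position of $\Sigma_j$ by a flux condition.

Let $c_j^+$ and $c_j^-$ be the unions of the curves $\{s=0\}$ in the northern and in the southern annuli. Let $\eta$ be the unit conormal pointing towards increasing $s$. For $e\perp e_3$, put
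\[
\mathcal{F}_j(e)=\int_{c_j^+}\langle K_e,\eta\rangle=-\int_{c_j^-}\langle K_e,\eta\rangle .
\]
The two integrals agree by the divergence theorem on $\Sigma_j'\cap\{s\geq0\}$, and they depend only on the homology classes of the curves.

We have $K_{e_2}s=0$ everywhere, and $K_{e_1}s=-2$ over the point $e_3$. Hence $\mathcal{F}_j(e_2)=o(\varepsilon_j)$ and $|\mathcal{F}_j(e_1)|\geq c\,\varepsilon_j$. So the linear function $\mathcal{F}_j$ vanishes on a unit vector that tends to $e_2$. After moving $\Sigma_j$ by an element of $\T^2$ that tends to the identity, we may assume that
\begin{equation}\label{flux}
\int_{c_j^+}\langle K_{e_2},\eta\rangle=\int_{c_j^-}\langle K_{e_2},\eta\rangle=0.
\end{equation}

Let $E_j$ be the maximum of $|P_1|$ on $\Sigma_j'\cap\{|s|\leq\frac\pi3\}$. Then $E_j\to0$. Also $E_j>0$, because $\wS_j$ is not a torus.

\begin{lemma}\label{profile}
On the $i$-th annulus, $P_1/E_j$ converges to $\alpha_i\cos s$, smoothly on compact subsets of $\{|s|<\frac\pi2\}$. The constants $\alpha_i$ are not all zero.
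\end{lemma}
\begin{proof}
Where $P_2\neq0$, the level sets of $P_1/P_2$ are minimal surfaces. By the maximum principle, the extreme values of $P_1/P_2$ on $\Sigma_j'\cap\{|s|\geq\frac\pi3\}$ are attained on the boundary. Hence $|P_1|\leq2E_j$ on all of $\Sigma_j'$.

The annuli are minimal graphs over $T$, and $P_1$ is the sine of twice the signed distance to $T$. By elliptic estimates, $P_1/E_j$ converges on the $i$-th annulus to a Jacobi field $f_i$ on $T$. The groups $G_j'$ become dense in $\Gamma^0$, so $f_i$ depends only on $s$. On such functions the Jacobi operator of $T$ is $4(\partial_s^2+1)$. Therefore
\[
f_i=\alpha_i\cos s+\beta_i\sin s,\qquad|s|<\tfrac\pi2.
\]
By the definition of $E_j$, the functions $f_i$ are not all zero. It remains to prove that every $\beta_i$ vanishes.

Two northern annuli are disjoint graphs, so the difference of their limits does not change sign on $(-\frac\pi2,\frac\pi2)$. Letting $s\to\pm\frac\pi2$, we see that all northern annuli have the same $\beta_i$. The same is true of the southern annuli.

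Write an annulus as a graph $\theta=\vartheta(s,t)$, where $t$ is a coordinate along the fibers. In the northern case $\vartheta/E_j\to f_i/\cos s$. In the southern case $(\vartheta-\pi)/E_j\to-f_i/\cos s$. Denote ambient gradients by $\overline\nabla$. Then $N$ is parallel to $\overline\nabla\theta-\overline\nabla\vartheta$. At $s=0$, the vectors $\overline\nabla s$ and $\overline\nabla\theta$ are orthogonal and have length two. Since $K_{e_2}s=0$ and $K_{e_2}\theta=2$, we find along $\{s=0\}$ that
\[
\langle K_{e_2},\eta\rangle=-\frac{\langle K_{e_2},N\rangle\langle\overline\nabla s,N\rangle}{|\nabla s|}
=\partial_s\vartheta+o(E_j)=\big(\pm\beta_i+o(1)\big)E_j .
\]
The sign is $+$ for all northern annuli and $-$ for all southern ones. Each curve has length $(1+o(1))\varepsilon_j$. So \eqref{flux} shows that the northern $\beta_i$ have sum zero, and likewise the southern ones. Hence they all vanish.
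\end{proof}

We can now construct the second negative direction. Let $\nu=\langle K_{e_1},N\rangle$. This is a Jacobi field on $\Sigma_j'$ that is odd under the deck involution. The field $K_{e_1}$ preserves $P_1$. On $T$ it satisfies $K_{e_1}s=\pm2$ and $|\overline\nabla P_1|=2$. Lemma \ref{profile} then shows that, on the $i$-th annulus,
\[
\nu/E_j\longrightarrow\gamma_i\sin s\quad\text{smoothly on compact sets},\qquad|\gamma_i|=|\alpha_i|.
\]

Fix a smooth odd function $\chi(s)$ with $\chi=1$ for $s\geq\frac\pi4$. The product $\chi\nu$ descends to $\Sigma_j$. Fix also a smooth function $U$ on $[-\frac\pi3,\frac\pi3]$ that equals $|\sin s|$ near the end points and is close in $H^1$ to the constant $\sin\frac\pi3$. Then
\[
\Lambda:=-\int_{-\pi/3}^{\pi/3}U(U''+U)\,ds=\int_{-\pi/3}^{\pi/3}(U'^2-U^2)\,ds-2\sin\tfrac\pi3\cos\tfrac\pi3<0 .
\]
The function $U-\chi\sin s$ has compact support in $(-\frac\pi3,\frac\pi3)$.

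Choose one lift to $\Sigma_j'$ of each of the $n$ annuli of $\Sigma_j\cap\{|s|\leq\frac\pi3\}$, and number these lifts $i=1,\dots,n$. The two lifts of an annulus have the same $|\alpha_i|$, so $\gamma_1,\dots,\gamma_n$ are not all zero. Define a smooth function $u_j$ on $\Sigma_j$ by
\[
u_j=\begin{cases}\chi\nu+E_j\gamma_i\,(U-\chi\sin s)&\text{on the $i$-th annulus},\\ \chi\nu&\text{on }\{|s|\geq\frac\pi3\}.\end{cases}
\]
On $\{|s|\geq\frac\pi3\}$ the function $u_j$ is locally $\pm\nu$, so $Lu_j=0$ there. On the $i$-th annulus, $u_j/E_j\to\gamma_iU$ smoothly. Hence, for large $j$,
\[
Q(u_j)=-\int_{\Sigma_j}u_jLu_j=2\varepsilon_jE_j^2\Big(\Lambda\sum_{i=1}^n\gamma_i^2+o(1)\Big)<0 .
\]
Since $D_j\subset\{|s|>\frac\pi3\}$, we also have $Q(u_j,\varphi_j)=-\int\varphi_jLu_j=0$. This contradicts \eqref{lorentz}.

All three cases are impossible, and Theorem \ref{main} is proved.\qed

\begin{thebibliography}{99}
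\bibitem{B} S. Brendle, \emph{Embedded minimal tori in $S^3$ and the Lawson conjecture}, Acta Math. 211 (2013), 177--190.
\bibitem{Ca} R. Caniato, \emph{Topology, Morse index, and area of minimal surfaces in three-manifolds}, arXiv:2609.32001.
\bibitem{dCRR} M. do Carmo, M. Ritor\'e and A. Ros, \emph{Compact minimal hypersurfaces with index one in the real projective space}, Comment. Math. Helv. 75 (2000), 247--254.
\bibitem{CG} O. Chodosh and M. Gianocca, \emph{Minimal hypersurfaces of Morse index one}, arXiv:2607.27444.
\bibitem{FCS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. 33 (1980), 199--211.
\bibitem{F} T. Frankel, \emph{On the fundamental group of a compact minimal submanifold}, Ann. of Math. 83 (1966), 68--73.
\bibitem{H} P. Hartman, \emph{Geodesic parallel coordinates in the large}, Amer. J. Math. 86 (1964), 705--727.
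\bibitem{HL} W.-Y. Hsiang and H. B. Lawson, \emph{Minimal submanifolds of low cohomogeneity}, J. Differential Geom. 5 (1971), 1--38.
\bibitem{K} D. Ketover, \emph{Flipping Heegaard splittings and minimal surfaces}, arXiv:2211.03745.
\bibitem{KMN} D. Ketover, F. C. Marques and A. Neves, \emph{The catenoid estimate and its geometric applications}, J. Differential Geom. 115 (2020), 1--26.
\bibitem{KKS} N. Korevaar, R. Kusner and B. Solomon, \emph{The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. 30 (1989), 465--503.
\bibitem{L1} H. B. Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. 92 (1970), 335--374.
\bibitem{L2} H. B. Lawson, \emph{The unknottedness of minimal embeddings}, Invent. Math. 11 (1970), 183--187.
\bibitem{LS} H. B. Lawson and J. Simons, \emph{On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. 98 (1973), 427--450.
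\bibitem{LR} F. J. L\'opez and A. Ros, \emph{Complete minimal surfaces with index one and stable constant mean curvature surfaces}, Comment. Math. Helv. 64 (1989), 34--43.
\bibitem{N} A. Neves, \emph{New applications of min-max theory}, Proceedings of the ICM, Seoul 2014, Vol. II, 939--957.
\bibitem{Ri} M. Ritor\'e, \emph{Index one minimal surfaces in flat three space forms}, Indiana Univ. Math. J. 46 (1997), 1137--1153.
\bibitem{RR1} M. Ritor\'e and A. Ros, \emph{Stable constant mean curvature tori and the isoperimetric problem in three space forms}, Comment. Math. Helv. 67 (1992), 293--305.
\bibitem{RR2} M. Ritor\'e and A. Ros, \emph{The spaces of index one minimal surfaces and stable constant mean curvature surfaces embedded in flat three manifolds}, Trans. Amer. Math. Soc. 348 (1996), 391--410.
\bibitem{R1} A. Ros, \emph{One-sided complete stable minimal surfaces}, J. Differential Geom. 74 (2006), 69--92.
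\bibitem{R2} A. Ros, \emph{Index one minimal surfaces in positively curved 3-manifolds}, arXiv:2002.07276.
\bibitem{Sc} R. Schoen, \emph{Estimates for stable minimal surfaces in three-dimensional manifolds}, Seminar on Minimal Submanifolds, Ann. of Math. Stud. 103 (1983), 111--126.
\bibitem{Si} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968), 62--105.
\bibitem{V1} C. Viana, \emph{The isoperimetric problem for lens spaces}, Math. Ann. 374 (2019), 475--497.
\bibitem{V2} C. Viana, \emph{Index one minimal surfaces in spherical space forms}, arXiv:1803.05882.
\end{thebibliography}
\end{document}
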